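\documentclass[12pt,british]{article}
\usepackage{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Ker}{Ker}

\newtheoremstyle{sctheorem}{}{}{\itshape}{}{\scshape}{.}{ }{}
\theoremstyle{sctheorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheoremstyle{scremark}{}{}{}{}{\scshape}{.}{ }{}
\theoremstyle{scremark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof that the quotients $B_n/\Gamma_k(P_n)$ of the Artin braid groups are almost-crystallographic}
\author{Claude}
\date{Autonomous unpublished manuscript}
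\maketitle

\begin{abstract}
\noindent
\emph{Let $B_n$ be the Artin braid group, and let $\Gamma_k(P_n)$ be the $k$th term of the lower central series of its pure subgroup. Gon\c{c}alves, Guaschi and Ocampo proved that for $n,k\geq 3$, the quotient $B_n/\Gamma_k(P_n)$ is almost-crystallographic with holonomy group $S_n$, and they determined its dimension. We give a short proof of this theorem directly from the definition. It rests on classical theorems of Artin, Magnus, Witt and Mal'cev, has no case distinctions, and requires no analysis of the finite-order elements of these quotients. By forgetting strings, we also obtain short proofs of their results on torsion and conjugacy, and we extend these results to all finite subgroups of $B_n/\Gamma_3(P_n)$.}
\end{abstract}

\section{Introduction}

This paper concerns the quotients of the Artin braid group $B_n$ by the terms $\Gamma_k(P_n)$ of the lower central series of the pure braid group $P_n$. Gon\c{c}alves, Guaschi and Ocampo showed in~\cite{GGO1} that $B_n/\Gamma_2(P_n)$ is crystallographic, and Marin studied the analogous quotients for complex reflection groups~\cite{Mar}. The case $k\geq 3$ is the main theorem of~\cite{GGO2}. Our aim is to give a simpler proof of that theorem. The argument also covers $k=2$, so we include this value in the statement, in which $\mu$ denotes the M\"obius function.

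\begin{thm}[{\cite[Theorem~1]{GGO2}}]\label{th:main}
If $n\geq 3$ and $k\geq 2$ then $B_n/\Gamma_k(P_n)$ is almost-crystallographic, with translation subgroup $P_n/\Gamma_k(P_n)$, holonomy group $S_n$, and dimension:
\begin{equation}\label{eq:h}
h(n,k)=\sum_{q=1}^{k-1}\ \sum_{j=1}^{n-1}\ \frac{1}{q}\sum_{d\mid q}\mu(d)\,j^{q/d}.
\end{equation}
We have $h(n,3)=\binom n2+\binom n3$ and $h(n,4)=\binom n2+\binom n3+2\binom{n+1}{4}$.
\end{thm}

The proof in~\cite{GGO2}, which is the only one that we know of in the literature, quotes the structure of the groups $\Gamma_q(P_n)/\Gamma_{q+1}(P_n)$, which goes back to Falk and Randell~\cite{FR} and Kohno~\cite{Ko}. It also quotes a criterion of Dekimpe~\cite[Theorem~3.1.3]{De} that reduces the problem to ruling out finite normal subgroups. These are excluded by running through the normal subgroups of $S_n$ and applying three results of~\cite{GGO1}: the absence of $2$-torsion in $B_n/\Gamma_2(P_n)$, the conjugacy classification of its finite-order elements, and the existence of infinitely many elements of order $3$. The same criterion has since been used for congruence subgroups of $B_3$~\cite{BDOS}.

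We use none of these results. The classical theorems that we do need are stated in Section~\ref{sec:prelim}, and Theorem~\ref{th:main} is proved in Section~\ref{sec:main} in three steps. First, an action of $P_n$ on the group ring of a free group shows that $P_n/\Gamma_k(P_n)$ is torsion free of Hirsch length $h(n,k)$, and so is a lattice in a nilpotent Lie group $N$. Secondly, averaging over $S_n$ embeds $B_n/\Gamma_k(P_n)$ in a semi-direct product $N\rtimes S_n$. Thirdly, $S_n$ acts faithfully on $N$ because it permutes the linking numbers faithfully. This last observation replaces the whole analysis of torsion and normal subgroups (see Remark~\ref{rem:short}).

The simplification lies in the route taken, and the individual tools are known. The conclusion of the first step is that of~\cite{FR,Ko}. It was approached through group rings by Mostovoy and Willerton~\cite{MW}, who comb singular braids; the action that we use instead is a familiar device for constructing linear representations of polycyclic groups~\cite[Chapter~5]{Se}. The second step is the standard realisation argument, which goes back to Lee and Raymond~\cite{LR}, and we give it in full. The faithful action in the third step is the one used for $k=2$ in~\cite{GGO1,Mar}.

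Section~\ref{sec:torsion} is not needed for Theorem~\ref{th:main}. In it, we simplify the proofs of the other three theorems announced in the introduction of~\cite{GGO2}. The first of these reduces to a statement about two or three strings.

\begin{thm}[{\cite[Theorem~2]{GGO2}}]\label{th:23}
If $n,k\geq 3$, the order of every torsion element of $B_n/\Gamma_k(P_n)$ is coprime to $6$.
\end{thm}

A \emph{lift} of a subgroup $H$ of $S_n$ is a subgroup of $B_n/\Gamma_k(P_n)$ that projects isomorphically onto $H$. Beck and Marin determined the lifts for $k=2$ using Shapiro's lemma~\cite{BM}. A concrete form of their argument yields the following.

\begin{thm}\label{th:lift}
Let $n\geq 3$. A subgroup $H$ of $S_n$ has a lift in $B_n/\Gamma_3(P_n)$ if and only if its order is coprime to $6$. Any two lifts of $H$ are conjugate by an element of $P_n/\Gamma_3(P_n)$.
\end{thm}

In particular, a finite group of order coprime to $6$ embeds in $B_n/\Gamma_3(P_n)$ as soon as it embeds in $S_n$. Special cases were proved in~\cite{GGO2,GGO3}, and the general case was left open in the introduction of~\cite{GGO3}. Taking $H$ to be cyclic, we recover~\cite[Theorems~3 and~4]{GGO2}.

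\begin{cor}\label{cor:cyclic}
Let $n\geq 3$, and let $\tau$ be coprime to $6$. The projection $B_n/\Gamma_3(P_n)\to S_n$ maps the set of elements of order $\tau$ onto the set of permutations of order $\tau$. Two torsion elements of $B_n/\Gamma_3(P_n)$ are conjugate if and only if their permutations have the same cycle type.
\end{cor}

\section{Preliminaries}\label{sec:prelim}

In this section, we fix our notation and state the three classical theorems on which the proof depends. For a group $G$, we write $[g,h]=ghg^{-1}h^{-1}$, $\Gamma_1(G)=G$, $\Gamma_{q+1}(G)=[G,\Gamma_q(G)]$ and $L_q(G)=\Gamma_q(G)/\Gamma_{q+1}(G)$. The \emph{Hirsch length} of a finitely generated nilpotent group $G$ is the sum of the ranks of the $L_q(G)$. It is additive in short exact sequences of such groups.

\subsection{Artin braid groups and free groups}

Let $\sigma_1,\ldots,\sigma_{n-1}$ be the Artin generators of $B_n$. We compose permutations from right to left, so the homomorphism $B_n\to S_n$, $\sigma_i\mapsto(i,i+1)$, whose kernel is $P_n$, defines a left action of $B_n$ on $\{1,\ldots,n\}$. For $i<j$, let $A_{i,j}=\sigma_{j-1}\cdots\sigma_{i+1}\sigma_i^2\sigma_{i+1}^{-1}\cdots\sigma_{j-1}^{-1}$. We set:
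\[
E_{n,k}=B_n/\Gamma_k(P_n)\quad\text{and}\quad \Lambda_{n,k}=P_n/\Gamma_k(P_n),\quad\text{so that $E_{n,k}/\Lambda_{n,k}=S_n$.}
\]

For $i\neq j$, the \emph{linking number} $\ell_{i,j}=\ell_{j,i}\colon P_n\to\Z$ is the homomorphism given by half the signed number of crossings between the $i$th and $j$th strings. Its value on $A_{r,s}$ is $1$ if $\{r,s\}=\{i,j\}$, and is $0$ otherwise. In a conjugate $gag^{-1}$, the crossings of $g$ cancel those of $g^{-1}$, and the strings of $a$ are relabelled by $g$. Thus:
\begin{equation}\label{eq:link}
\ell_{g(i),g(j)}(gag^{-1})=\ell_{i,j}(a)\quad\text{for all $g\in B_n$ and $a\in P_n$.}
\end{equation}

\begin{thm}[Artin~\cite{Ar}]\label{th:artin}
If $n\geq 2$ then $P_n=F\rtimes P_{n-1}$, where $F$ is the free group with basis $A_{1,n},\ldots,A_{n-1,n}$.
\end{thm}

Let $G$ be a group, and let $I$ be the augmentation ideal of $\Z[G]$. Recall that $g\mapsto g-1$ induces an isomorphism $L_1(G)\cong I/I^2$. Also, $g-1\in I^k$ for all $g\in\Gamma_k(G)$, by induction using the identity $[g,h]-1=\bigl((g-1)(h-1)-(h-1)(g-1)\bigr)g^{-1}h^{-1}$. For free groups, the converse holds.

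\begin{thm}[{Magnus, Witt~\cite{Mag,Wi}; see~\cite[Chapter~5]{MKS}}]\label{th:magnus}
Let $F$ be a free group of finite rank $j$, and let $I$ be the augmentation ideal of $\Z[F]$. If $f\in F$ and $f-1\in I^k$ then $f\in\Gamma_k(F)$. For all $q\geq 1$, the group $L_q(F)$ is free Abelian of rank $\frac1q\sum_{d\mid q}\mu(d)j^{q/d}$.
\end{thm}

\subsection{Almost-crystallographic groups}

Throughout, a \emph{nilpotent Lie group} is assumed to be connected and simply connected. If $N$ is such a group, each $L_q(N)$ is a real vector space. The group $\Aut(N)$ of continuous automorphisms of $N$ is real algebraic, so each of its finite subgroups lies in a maximal compact subgroup. We write $\Aff(N)=N\rtimes\Aut(N)$.

\begin{defn}[{\cite[Section~2.2]{De}}]\label{def:ac}
A group is \emph{almost-crystallographic} if it is isomorphic to a discrete cocompact subgroup $E$ of $N\rtimes C$, where $N$ is a nilpotent Lie group and $C$ is a maximal compact subgroup of $\Aut(N)$. Its \emph{dimension} is $\dim N$, its \emph{translation subgroup} is $E\cap N$, and its \emph{holonomy group} is $E/(E\cap N)$.
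\end{defn}

\begin{thm}[{Mal'cev~\cite{Mal}; see~\cite[Chapter~II]{Ra}}]\label{th:malcev}
Every finitely generated, torsion-free nilpotent group $\Lambda$ is a discrete cocompact subgroup of a nilpotent Lie group $N$ whose dimension is the Hirsch length of $\Lambda$. Every homomorphism from $\Lambda$ to a nilpotent Lie group $N'$ extends uniquely to a continuous homomorphism $N\to N'$.
\end{thm}

\section{The group $B_n/\Gamma_k(P_n)$ is almost-crystallographic}\label{sec:main}

In Section~\ref{sec:lattice}, we check that Theorem~\ref{th:malcev} applies to $\Lambda_{n,k}$. In Section~\ref{sec:affine}, we prove Theorem~\ref{th:main} by embedding $E_{n,k}$ in the affine group of the resulting Lie group.

\subsection{The nilpotent group $P_n/\Gamma_k(P_n)$}\label{sec:lattice}

\begin{prop}\label{prop:lattice}
For all $n,k\geq 1$, the nilpotent group $\Lambda_{n,k}$ is finitely generated and torsion free, and its Hirsch length is $h(n,k)$.
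\end{prop}

\begin{proof}
The group $P_1$ is trivial, so let $n\geq 2$, and write $P_n=F\rtimes P_{n-1}$ as in Theorem~\ref{th:artin}. Let $I$ and $J$ be the augmentation ideals of $\Z[F]$ and $\Z[P_n]$ respectively. The group $P_n$ acts linearly on $\Z[F]=I^0$ by:
\[
(fb)\cdot r=f\,(brb^{-1}),\quad\text{where $f\in F$, $b\in P_{n-1}$ and $r\in\Z[F]$.}
\]
This action preserves each $I^m$, and $F$ acts trivially on $I^m/I^{m+1}$ since $f-1\in I$. The linking numbers $\ell_{1,n},\ldots,\ell_{n-1,n}$ are coordinates on $L_1(F)\cong I/I^2$, so $P_{n-1}$ acts trivially on $I/I^2$ by~\eqref{eq:link}. As it acts by ring automorphisms, it acts trivially on every $I^m/I^{m+1}$. Hence $J\cdot I^m\subset I^{m+1}$ for all $m\geq 0$.

If $f\in F\cap\Gamma_k(P_n)$, it follows that $f-1=(f-1)\cdot 1\in J^k\cdot I^0\subset I^k$, so $f\in\Gamma_k(F)$ by Theorem~\ref{th:magnus}. Thus $F\cap\Gamma_k(P_n)=\Gamma_k(F)$, and we have a short exact sequence:
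\[
1\longrightarrow F/\Gamma_k(F)\longrightarrow\Lambda_{n,k}\longrightarrow\Lambda_{n-1,k}\longrightarrow 1.
\]
By Theorem~\ref{th:magnus}, the kernel is finitely generated and torsion free, and its Hirsch length is the sum of the terms of~\eqref{eq:h} with $j=n-1$. The result follows by induction on $n$.
\end{proof}

\subsection{An affine action of $B_n/\Gamma_k(P_n)$}\label{sec:affine}

The following lemma is the usual averaging argument.

\begin{lem}\label{lem:split}
Let $N$ be a nilpotent Lie group that is a normal subgroup of finite index of a group $G$. Then the projection of $G$ onto $S=G/N$ has a homomorphic section.
\end{lem}

\begin{proof}
Let $s\colon S\to G$ be a set-theoretic section such that $s(x)s(y)s(xy)^{-1}\in\Gamma_q(N)$ for all $x,y\in S$; if $q=1$, any section will do. Let $c(x,y)$ be the class of this element in the vector space $L_q(N)$, on which $S$ acts by conjugation. Associativity gives:
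\[
c(x,y)+c(xy,z)=x\cdot c(y,z)+c(x,yz).
\]
Let $b(x)=\frac{1}{|S|}\sum_{z\in S}c(x,z)$. Averaging over $z$, we obtain $c(x,y)+b(xy)=x\cdot b(y)+b(x)$. So if $\widetilde b(x)\in\Gamma_q(N)$ represents $b(x)$, the section $x\mapsto\widetilde b(x)^{-1}s(x)$ satisfies the initial condition with $q+1$ in place of $q$. Since $N$ is nilpotent, we reach a homomorphism after finitely many steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Write $E=E_{n,k}$ and $\Lambda=\Lambda_{n,k}$. By Proposition~\ref{prop:lattice} and Theorem~\ref{th:malcev}, $\Lambda$ is a discrete cocompact subgroup of a nilpotent Lie group $N$ of dimension $h(n,k)$, and the action of $E$ on $\Lambda$ by conjugation extends uniquely to an action on $N$. In $N\rtimes E$, the subgroup $D=\{(\lambda^{-1},\lambda)\mid\lambda\in\Lambda\}$ is centralised by $N$, is normalised by $E$, and meets each of them trivially. So $G=(N\rtimes E)/D$ contains both $N$ and $E$, and:
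\[
G=NE,\qquad N\cap E=\Lambda,\qquad G/N=S_n.
\]
By Lemma~\ref{lem:split}, $G=N\rtimes s(S_n)$ for some homomorphic section $s$.

We claim that $s(S_n)$ acts faithfully on $N$. Since $k\geq 2$, the linking numbers are defined on $\Lambda$, and they extend to $\binom n2$ distinct homomorphisms $\ell_{i,j}\colon N\to\R$. For $a\in N$, equation~\eqref{eq:link} holds if $g\in E$ by uniqueness of extensions, and it holds if $g\in N$ because $\R$ is Abelian. It therefore holds for all $g\in G$. If $s(x)$ centralises $N$, we deduce that $\ell_{x(i),x(j)}=\ell_{i,j}$ for all $i\neq j$, so $x$ preserves every pair $\{i,j\}$. As $n\geq 3$, each singleton is the intersection of two pairs. Hence $x=1$, which proves the claim.

We may thus regard $s(S_n)$ as a finite subgroup of $\Aut(N)$. If $C$ is a maximal compact subgroup containing it, then $E\subset G\subset N\rtimes C$. The subgroup $\Lambda$ is discrete and cocompact in $N\rtimes C$, and so is $E$, because it contains $\Lambda$ with finite index. Hence $E$ is almost-crystallographic of dimension $h(n,k)$, with translation subgroup $E\cap N=\Lambda$ and holonomy group $E/\Lambda=S_n$. Finally, the terms $q=1,2,3$ of~\eqref{eq:h} are respectively:
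\[
\sum_{j=1}^{n-1}j=\binom n2,\qquad \sum_{j=1}^{n-1}\frac{j^2-j}{2}=\binom n3\qquad\text{and}\qquad\sum_{j=1}^{n-1}\frac{j^3-j}{3}=2\binom{n+1}{4}.\qedhere
\]
\end{proof}

\begin{rem}\label{rem:short}
Most of this section replaces results that are quoted in~\cite{GGO2}. Suppose that, as there, we take from the literature the structure of the $L_q(P_n)$, and Dekimpe's criterion that a finitely generated, virtually nilpotent group with no non-trivial finite normal subgroup is almost-crystallographic. The proof that $E$ is almost-crystallographic then takes two sentences. A finite normal subgroup $K$ of $E$ satisfies $[K,\Lambda]\subset K\cap\Lambda=\{1\}$. By~\eqref{eq:link}, its elements preserve every pair $\{i,j\}$, so $K\subset\Lambda$, and $K$ is trivial. The construction given above has the further advantage of exhibiting the translation subgroup, and hence the holonomy group.
\end{rem}

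\section{Torsion elements, finite subgroups and conjugacy classes}\label{sec:torsion}

In this section, we prove Theorems~\ref{th:23} and~\ref{th:lift} and Corollary~\ref{cor:cyclic}. Since $\Lambda_{n,k}$ is torsion free, every finite subgroup of $E_{n,k}$ is a lift of its image in $S_n$. In particular, a torsion element has the same order as its permutation.

\subsection{Forgetting strings}

Let $T$ be an $m$-element subset of $\{1,\ldots,n\}$. Deleting the strings outside $T$ defines a homomorphism $\pi_T$ from the stabiliser of $T$ in $B_n$ to $B_m$. After renumbering $T$ in increasing order, the permutation of $\pi_T(g)$ is the restriction to $T$ of that of $g$. The braid $\pi_T(A_{i,j})$ is the corresponding generator of $P_m$ if $i,j\in T$, and is trivial otherwise. As $\pi_T(P_n)\subset P_m$, there is an induced homomorphism, also denoted by $\pi_T$, from the stabiliser of $T$ in $E_{n,k}$ to $E_{m,k}$. If $g\in B_n$ and $a\in P_n$ then:
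\begin{equation}\label{eq:forget}
\pi_{g(T)}(gag^{-1})=g'\,\pi_T(a)\,g'^{-1},
\end{equation}
where $g'\in B_m$ consists of the strings of $g$ that join $g(T)$ to $T$.

\begin{lem}\label{lem:coord}
Let $k\in\{2,3\}$ and $n\geq k$. The group $L_{k-1}(P_k)$ is infinite cyclic, generated by $A_{1,2}$ if $k=2$ and by $[A_{2,3},A_{1,2}]$ if $k=3$. The maps $\pi_T$ induce an isomorphism $L_{k-1}(P_n)\to\prod_{|T|=k}L_{k-1}(P_k)$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:lattice}, $L_{k-1}(P_n)$ is free Abelian of rank $h(n,k)-h(n,k-1)=\binom nk$. The first statement follows, since $P_2=\langle A_{1,2}\rangle$, and $P_3$ is generated by $A_{1,2}$, $A_{2,3}$ and the central full twist $A_{1,2}A_{1,3}A_{2,3}$. If $T=\{r<s\}$ (resp.\ $T=\{r<s<t\}$), then $A_{r,s}$ (resp.\ $[A_{s,t},A_{r,s}]$) is sent to the given generator by $\pi_T$, and to $1$ by $\pi_U$ for every other $k$-element subset $U$. So the map in the statement is a surjection between free Abelian groups of the same finite rank, and is thus an isomorphism.
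\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:23}]
Suppose that $g\in E_{n,k}$ has order $p\in\{2,3\}$, and let $T$ be the support of a $p$-cycle of its permutation. The image $w$ of $\pi_T(g)$ in $E_{p,3}$ has order $p$. Since $E_{2,3}=B_2\cong\Z$, we must have $p=3$.

Let $y=\sigma_2\sigma_1^{-1}$. As in~\cite{GGO2}, two applications of the relation $\sigma_2^{-1}\sigma_1^{e}\sigma_2=\sigma_1\sigma_2^{e}\sigma_1^{-1}$ give:
\[
y^3=\sigma_2^2(\sigma_2^{-1}\sigma_1^{-1}\sigma_2)\sigma_1^{-1}\sigma_2\sigma_1^{-1}=\sigma_2^2\sigma_1(\sigma_2^{-1}\sigma_1^{-2}\sigma_2)\sigma_1^{-1}=\sigma_2^2\sigma_1^2\sigma_2^{-2}\sigma_1^{-2}.
\]
So by Lemma~\ref{lem:coord}, $y^3$ generates the infinite cyclic subgroup $L_2(P_3)$ of $E_{3,3}$. Inverting $w$ if necessary, we may write $w=ay$, where $a\in\Lambda_{3,3}$. The exponent sum $E_{3,3}\to\Z$ vanishes on $w$ and on $y$, so the three linking numbers of $a$ add up to zero. These numbers are coordinates on $L_1(P_3)\cong\Z^3$, and $y$ permutes them cyclically. The class of $a$ in $L_1(P_3)$ is thus of the form $v-y\cdot v$. If $u\in\Lambda_{3,3}$ represents $v$, then $u^{-1}a\,(yuy^{-1})\in L_2(P_3)=\langle y^3\rangle$. Hence $u^{-1}wu=y^{3m+1}$ for some $m\in\Z$. This element has infinite order, which is a contradiction.
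\end{proof}

\subsection{Finite subgroups of $B_n/\Gamma_3(P_n)$}

The next lemma allows us to lift a finite group from $E_{n,k-1}$ to $E_{n,k}$. For $k=2$, it is due to Beck and Marin~\cite{BM}.

\begin{lem}\label{lem:compl}
Let $n\geq 3$, let $k\in\{2,3\}$, and let $K$ be a subgroup of $E_{n,k}$ that contains $M=L_{k-1}(P_n)$ with finite index coprime to $k!$. Then $M$ has a complement in $K$, and any two complements are conjugate by an element of $M$.
\end{lem}

\begin{proof}
Let $\Omega$ be the set of $k$-element subsets of $\{1,\ldots,n\}$, and let $K_T$ be the stabiliser in $K$ of $T\in\Omega$. The order of the permutation group induced by $K_T$ on $T$ divides both $k!$ and $[K:M]$, so $\pi_T(K_T)\subset\Lambda_{k,k}$. The image of $\pi_T(K_T)$ in the torsion-free group $\Lambda_{k,k-1}$ is a quotient of the finite group $K_T/M$, so it is trivial. Hence $\pi_T$ restricts to a homomorphism $\varphi_T\colon K_T\to L_{k-1}(P_k)\cong\Z$. By Lemma~\ref{lem:coord}, the restrictions of the $\varphi_T$ to $M$ are the coordinates of an isomorphism $M\cong\Z^{\Omega}$.

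Let $\mathcal T$ be a transversal for the action of $K$ on $\Omega$, and consider the $K$-equivariant map:
\[
X=\bigsqcup_{T\in\mathcal T}K/\Ker(\varphi_T)\longrightarrow\Omega,\qquad g\Ker(\varphi_T)\longmapsto g(T).
\]
Since $K_T=M\Ker(\varphi_T)$, the Abelian group $M$ acts transitively on the fibre over $U=g(T)$. The point stabiliser is $g(M\cap\Ker(\varphi_T))g^{-1}$, which is equal to $M\cap\Ker(\varphi_U)$ by~\eqref{eq:forget}. In other words, this fibre is a copy of $\Z$ that $M$ translates by its $U$-coordinate. Therefore $M$ acts simply transitively on the set $\Sigma$ of subsets of $X$ that meet each fibre exactly once. The group $K$ also acts on $\Sigma$, and so the stabilisers of this action are complements of $M$, all of which are conjugate under $M$.

Now let $Q$ be any complement. It has the same orbits on $\Omega$ as $K$, and $Q\cap K_T\subset\Ker(\varphi_T)$ because $Q$ is finite. So for $T\in\mathcal T$, the $Q$-orbit of the point $\Ker(\varphi_T)$ of $X$ maps bijectively onto the orbit of $T$. The union of these $Q$-orbits is an element of $\Sigma$ fixed by $Q$. Its stabiliser is a complement that contains $Q$, and is thus equal to $Q$.
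\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lift}]
The condition on the order is necessary by Theorem~\ref{th:23}. Suppose that it holds. Applying Lemma~\ref{lem:compl} to the preimage of $H$ in $E_{n,2}$, we see that $H$ has a lift $H'$ in $E_{n,2}$ that is unique up to conjugation by $\Lambda_{n,2}$. Applying the lemma to the preimage $K$ of $H'$ in $E_{n,3}$, we see that $H$ has a lift in $K$ that is unique up to conjugation by $L_2(P_n)$. By the uniqueness of $H'$, any lift of $H$ in $E_{n,3}$ may be conjugated into $K$ by an element of $\Lambda_{n,3}$, and the result follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cyclic}]
A torsion element has the same order as its permutation, so the first statement follows by applying Theorem~\ref{th:lift} to cyclic subgroups of $S_n$. Let $\alpha$ and $\beta$ be torsion elements whose permutations have the same cycle type. After conjugating $\alpha$, we may assume that they have the same permutation $x$. Then $\langle\alpha\rangle$ and $\langle\beta\rangle$ are lifts of $\langle x\rangle$, so $\lambda\alpha\lambda^{-1}\in\langle\beta\rangle$ for some $\lambda\in\Lambda_{n,3}$. The only element of $\langle\beta\rangle$ with permutation $x$ is $\beta$, and hence $\lambda\alpha\lambda^{-1}=\beta$. The converse is clear.
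\end{proof}

\end{document}
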